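# Exact conditions for the stabilization of solutions of nonlinear parabolic equations with a gradient term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov gave sufficient conditions under which every solution of a nondivergence parabolic equation with absorption and a gradient term tends to zero as $t\to\infty$. We replace them by two strictly weaker integral conditions, one on the spatial weight and one coupling the two nonlinearities. We prove that both are exact for his class of equations, with no monotonicity assumptions. The sufficiency extends to viscosity subsolutions of fully nonlinear, time-dependent equations. For power nonlinearities we determine the optimal decay rate up to constants.

## 1. Known results

Consider classical solutions of

$$u_t=\sum_{i,j=1}^n a_{ij}(x,u)\,u_{x_ix_j}-f(x,u,Du)\qquad\text{in }\mathbb R^n\times(0,\infty),\tag{1}$$

with no initial condition and no growth restriction. The matrix $A=(a_{ij}(x,\zeta))$ is positive definite for $\zeta\ne0$. No regularity of $A$ or $f$ is required. With $\|A\|=\sum|a_{ij}|$, the structure condition is

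$$f(x,\zeta,\lambda x\operatorname{sign}\zeta)\operatorname{sign}\zeta\ge p(x)\,g(|\zeta|)\,(1+\|A(x,\zeta)\|)\quad\text{for }\zeta\neq0,\ \ 0\le\lambda\le p(x)h(|\zeta|).\tag{2}$$

A function *stabilizes* if it tends to zero as $t\to\infty$, uniformly on compact subsets of $\mathbb R^n$. Write $g_\theta(\zeta)=\inf_{(\zeta/\theta,\theta\zeta)}g$ and $q(r)=\inf_{|x|<r}p$.

**Theorem K** (Kon'kov [1, Theorem 2.1]). *Let $p\ge0$, $g$ and $h$ be measurable and locally bounded, with $g,h$ bounded away from zero on compact subsets of $(0,\infty)$. Assume (2), and that for some $\theta>1$*

$$\int_1^\infty rq(r)\,dr=\infty,\qquad\int_1^\infty\frac{d\zeta}{\sqrt{\zeta g_\theta(\zeta)}}<\infty,\qquad\int_1^\infty\frac{d\zeta}{h_\theta(\zeta)}<\infty.\tag{3}$$

*Then every solution of (1) stabilizes.*

The factor $\operatorname{sign}\zeta$ in the third argument of $f$ is omitted in [1]. It is needed there when the one-sided result is applied to $-u$.

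To my knowledge, Theorem K is the best available result for (1). Its sharpness is discussed in [1] only for particular families of examples. Related work includes the following.

- Kon'kov and Shishkov [2, 3] later proved $L^1_{\rm loc}$ stabilization for higher-order inequalities. They require the absorption coefficient to tend to infinity with $t$.
- Pinsky [4] proved universal bounds for semilinear equations under an iterated-logarithm growth condition.
- For elliptic problems, the Keller–Osserman condition [5, 6] was extended to equations with gradient terms and increasing nonlinearities in [7, 8]. Non-monotone $g$ in $\Delta u=g(u)$ is treated in [9].

The infima in (3) discard much information. For example, a single dip of $p$ lowers $q$ at all larger radii. We identify what actually matters.

## 2. New results

From now on $r=|x|$, the weight $p=p(r)$ is positive and continuous on $[0,\infty)$, and $g,h$ are positive and continuous on $(0,\infty)$. Proposition 9 shows that this setting covers all of Theorem K.

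Let $\mathcal K(p,g,h)$ be the class of all equations (1) satisfying (2). We say that *the class stabilizes* if every solution of every equation in it stabilizes.

For continuous functions $m,a$ and $s\ge1$, put

$$I[m,a](s)=\min_{1\le z\le s}\Big\{m(z)+\int_z^s a\Big\}.$$

With $k=\min(g,h)$, define

$$\Phi=\sqrt{I[k^2,g]},\qquad P=I\big[\min(rp,\sqrt p),\,p\big],\qquad P_0=I[rp,\,p].$$

Then $P\le P_0\le rp$. Our conditions are

$$\text{(KO)}\ \int_1^\infty\frac{d\zeta}{\Phi(\zeta)}<\infty,\qquad\text{(W)}\ \int_1^\infty P\,dr=\infty,\qquad(\mathrm W_0)\ \int_1^\infty P_0\,dr=\infty.$$

**Theorem 1.**

**(a)** *Let $n\ge1$. If (W) and (KO) hold, then $\mathcal K(p,g,h)$ stabilizes, uniformly over all its equations and solutions. If only $(\mathrm W_0)$ holds, then all bounded solutions stabilize, whatever $g$ and $h$ are.*

**(b)** *Let $n\ge2$. If (KO) fails, then for every $p$ some equation in $\mathcal K(p,g,h)$ has a positive stationary solution.*

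**(c)** *Let $n\ge1$. If (W) fails, there is a pair $(g,h)$ satisfying (KO) such that some equation in $\mathcal K(p,g,h)$ has a positive stationary solution.*

**(d)** *Let $n\ge2$ and $g(0+)=0$. If $(\mathrm W_0)$ fails, then some equation in $\mathcal K(p,g,h)$ has a nonzero bounded stationary solution.*

*Parts (b) and (d) also hold for $n=1$ if $h\le g$.*

Thus (W) characterizes the weights that work for every pair satisfying (KO). For $n\ge2$, (KO) characterizes the pairs that work for any given weight satisfying (W).

**Corollary 2.** *Let $n\ge2$ and $g(0+)=0$.*

1. *If $p$ is nonincreasing, the class stabilizes if and only if $\int_1^\infty rp\,dr=\infty$ and (KO) holds.*
2. *If $r^2p$ is bounded, the class stabilizes if and only if (W) and (KO) hold.*
3. *For arbitrary $p$, all bounded solutions in the class stabilize if and only if $(\mathrm W_0)$ holds.*

Theorem K uses $p$ only through the nonincreasing function $q$, so item 1 is the necessary and sufficient version of that theorem.

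Necessity here concerns the class, not each individual equation. We do not decide every individual triple $(p,g,h)$ for which $(\mathrm W_0)$ holds but (W) fails.

Sufficiency holds much more generally. Consider

$$u_t+F(x,t,u,Du,D^2u)\le0\qquad\text{in }\mathbb R^n\times(0,\infty).\tag{4}$$

A *subsolution* means either a classical solution of (4) or a viscosity subsolution. The latter is a real-valued upper semicontinuous $u$ such that $\varphi_t+F(x,t,u,D\varphi,D^2\varphi)\le0$ at every local maximum of $u-\varphi$ with $\varphi\in C^{2,1}$. Assume there is a function $\kappa\ge0$ with the following properties.

- **(H1)** $F(x,t,\zeta,\lambda x,X)\ge\kappa(x,t,\zeta)$ whenever $\zeta>0$, $0\le\lambda\le p(r)h(\zeta)$ and $X\le p(r)g(\zeta)\,\mathrm{Id}$.
- **(H2)** For every compact set of pairs $(x,\zeta)\in\mathbb R^n\times(0,\infty)$, there is a continuous $\mu\ge0$ with $\int_1^\infty\mu=\infty$ such that $\kappa(x,t,\zeta)\ge\mu(t)$ on that set for $t\ge1$.

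**Theorem 3.** *Under (H1), (H2), (W) and (KO), the positive part of every subsolution of (4) stabilizes. For subsolutions bounded above, (W) and (KO) can be replaced by $(\mathrm W_0)$.*

Condition (2) corresponds to $\kappa=pg$. So the term "$1$" in (2) can be replaced by any positive continuous function of $(x,\zeta)$, however small.

Finally, for a compact set $K$ containing the origin, let $U_K(t)$ be the supremum of $|u(x,t)|$ over $x\in K$ and over all solutions of all equations in $\mathcal K(p,g,h)$.

**Theorem 4.** *Let $g=\zeta^\sigma$ and $h=\zeta^\tau$ with $\sigma,\tau>1$, and put $\beta=\max(\sigma,\tau)$. Let $p\in C^1$ be nonincreasing, with $Q(R):=\int_0^Rrp\,dr\to\infty$. Define*

$$E(t)=\inf_{R>0}\Big\{Q(R)^{-1/(\beta-1)}+(t\,p(R))^{-1/(\sigma-1)}\Big\}.$$

*For $n\ge2$ and all large $t$,*

$$c\,E(t)\le U_K(t)\le C\,E(t),$$

*where $c,C>0$ depend only on $n,\sigma,\tau$. The upper bound also holds for $n=1$.*

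For $p=(1+r)^{-l}$ with $0\le l<2$, this gives

$$U_K(t)\asymp t^{-1/\gamma},\qquad\gamma=\sigma-1+\frac{l(\beta-1)}{2-l}.$$

The estimate inside the proof of [1, Theorem 2.2] gives the upper bound with $2(\beta-1)/(2-l)$ in place of $\gamma$. That is strictly weaker whenever $\tau>\sigma$. For $l=2$ we get $U_K(t)\asymp(\log t)^{-1/(\beta-1)}$.

**Method.** We compose a blow-up profile, as in [5, 6], with an exhaustion function having controlled gradient and Hessian, as in the Omori–Yau maximum principle [10]. The new point is that one elementary ODE produces the optimal choice of both functions, and also the counterexamples. In Theorem 4 we add a stationary barrier to an ODE solution, a standard device used for instance in [4].

## 3. Two lemmas

**Lemma 5.** *Let $a\ge0$ and $m>0$ be continuous on $[s_0,\infty)$, and let $0\le y_0\le m(s_0)$. There is $y\in C^1[s_0,\infty)$ with $y(s_0)=y_0$ and*

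$$0\le y\le3m,\qquad y'\le a,\qquad y'=a\ \text{ wherever }y\le m.\tag{5}$$

*Moreover, $y(s)>0$ if $s>s_0$ and $a(s)>0$. For $s_0\le s_1\le s$,*

$$\min\Big\{1,\frac{y(s_1)}{m(s_1)}\Big\}\,J(s)\le y(s)\le3J(s),\qquad J(s)=\min_{s_1\le z\le s}\Big\{m(z)+\int_z^sa\Big\}.\tag{6}$$

*Proof.* Choose $\tilde m\in C^1$ with $2m\le\tilde m\le3m$, and solve

$$y'=a-\frac{1+a+|\tilde m'|}{m}\,(y-m)_+,\qquad y(s_0)=y_0.$$

The right side is globally Lipschitz in $y$ on bounded $s$-intervals, so the solution is global. The last two properties in (5) are immediate, and they give $y\ge0$.

At a first point where $y=\tilde m$, we would have $y'\le-1-|\tilde m'|<\tilde m'$, which is impossible. Hence $y<\tilde m\le3m$. A zero of $y$ at $s>s_0$ is a minimum, so $a(s)=y'(s)=0$ there.

The upper bound in (6) follows from $y(s)\le y(z)+\int_z^sa$. For the lower bound, let $z$ be the last point of $[s_1,s]$ where $y\ge m$, or let $z=s_1$ if there is none. Then $y(s)=y(z)+\int_z^sa$, which gives the bound. ∎

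Under (H1), every subsolution has the following property.

**(T)** Suppose $u-\varphi$ has a local maximum at a point $(x,t)$ where

$$u>0,\qquad D\varphi=\lambda x\ \text{ with }0\le\lambda\le p\,h(u),\qquad D^2\varphi\le p\,g(u)\,\mathrm{Id}.$$

Then $\varphi_t\le-\kappa(x,t,u)$ at that point.

For classical subsolutions this follows from $u_t=\varphi_t$, $Du=D\varphi$ and $D^2u\le D^2\varphi$.

**Lemma 6.** *Let $0<\varepsilon<M\le\infty$, and let $u<M$ be upper semicontinuous and satisfy (T). Let $v\in C^1[\varepsilon,M)$ satisfy*

$$0<v\le k/2,\qquad vv'\le g/2,\qquad\Psi(z):=\int_z^M\frac{d\zeta}{v(\zeta)}<\infty.$$

*Let $S\in C^2(\mathbb R^n)$ be nonnegative, tend to infinity as $|x|\to\infty$, and satisfy*

$$DS=\nu(x)\,x\ \text{ with }0\le\nu\le p,\qquad D^2S\le p\,\mathrm{Id}.$$

*Assume also that either $|DS|^2\le p$ or $v$ is constant. Put*

$$L=\Psi(\varepsilon),\quad\Omega=\{S\le L\},\quad Z=\Psi(\max(u,\varepsilon))+S,\quad Z_*(t)=\inf_xZ(x,t).$$

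*Suppose $\mu\ge0$ is continuous and $\kappa(x,t,u)\ge\mu(t)v(u)$ whenever $x\in\Omega$, $t\ge1$ and $u(x,t)>\varepsilon$. Then $Z_*(1)>0$ and*

$$Z_*(T)\ge\min\Big\{L,\ Z_*(1)+\int_1^T\mu\Big\}\qquad(T>1).\tag{7}$$

*Proof.* The function $Z$ is positive and lower semicontinuous, and $Z\ge S$. So the infimum $Z_*(t)$ is attained and positive.

Let $B$ be the right side of (7), and suppose $Z_*(T)<B$. On $[1,T+1]$ define

$$\ell(t)=B-\delta t-\int_t^T\mu-C(t-T)_+^2.$$

Taking first $\delta>0$ small and then $C$ large, we obtain

$$\ell<L,\quad\ell'<\mu,\quad\ell(1)<Z_*(1),\quad\ell(T)>Z_*(T),\quad\ell(T+1)<0.$$

Thus $Z-\ell$ is positive for $x\notin\Omega$ and for $t\in\{1,T+1\}$, and is negative somewhere. It attains a negative minimum $d$ at a point $(x_0,t_0)\in\Omega\times(1,T+1)$. There $Z<L$, so $u(x_0,t_0)>\varepsilon$.

Near this point define $\varphi=\Psi^{-1}(\ell(t)+d-S(x))$. Since $\Psi$ is decreasing, $u\le\varphi$, with equality at $(x_0,t_0)$. At that point,

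$$D\varphi=v(u)\,\nu\,x_0,\qquad0\le v(u)\,\nu\le p\,h(u),$$

$$D^2\varphi=v(u)D^2S+v(u)v'(u)\,DS\otimes DS\le p\,g(u)\,\mathrm{Id}.$$

But $\varphi_t=-v(u)\ell'>-v(u)\mu\ge-\kappa$, contradicting (T). ∎

## 4. Sufficiency

**Proof of Theorem 3.** Assume (W) and (KO). Fix $\varepsilon\in(0,1)$ and $R\ge1$.

*The profile.* Apply Lemma 5 on $[\varepsilon,\infty)$ with $a=g$, $m=k^2$ and $y_0=k(\varepsilon)^2$. Put $v=\sqrt y/4$. Then $0<v\le k/2$ and $vv'=y'/32\le g/2$. By (6) with $s_1=1$, we have $v\ge c\,\Phi$ on $[1,\infty)$ for some $c>0$. So (KO) gives $\Psi<\infty$ with $M=\infty$.

*The exhaustion function.* Apply Lemma 5 again, on $[R,\infty)$, with

$$a=p\min(1,r-R),\qquad m=\min(rp,\sqrt p),\qquad y_0=0.$$

Put $S=0$ for $r\le R$ and $S=\frac13\int_R^ry$ for $r\ge R$. Since $y(R)=y'(R)=0$, the function $S$ is $C^2$.

Each eigenvalue of $D^2S$ equals $S_{rr}$ or $S_r/r$. By (5), $S_{rr}\le p$, $0\le S_r/r\le p$ and $S_r^2\le p$. By (6) with $s_1=R+1$, we have $y\ge cP$ on $[R+1,\infty)$ for some $c>0$. So (W) gives $S\to\infty$.

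*Local boundedness.* Lemma 6 with $\mu=0$ gives

$$\Psi(\max(u,\varepsilon))\ge\min\{L,Z_*(1)\}>0\qquad(r\le R,\ t\ge1).$$

Since $\Psi(\infty)=0$ and $R$ is arbitrary, $u$ is bounded above on $K\times[1,\infty)$ for every compact $K$.

*Decay.* In particular, $u\le M_1$ on $\Omega\times[1,\infty)$ for some $M_1>\varepsilon$. Take the function $\mu$ given by (H2) for $\Omega\times[\varepsilon,M_1]$, and divide it by $\max_{[\varepsilon,M_1]}v$. Lemma 6 now gives $Z_*(t)\ge L$ for all large $t$. For such $t$, we have $u\le\varepsilon$ on $\{r\le R\}$. This proves the first assertion.

If $u$ is bounded above and $(\mathrm W_0)$ holds, take a finite $M>\max(\sup u,\varepsilon)$ and the constant $v=\frac12\min_{[\varepsilon,M]}k$. Construct $S$ as before with $m=rp$. The decay step then applies unchanged. ∎

**Proof of Theorem 1(a).** If $X\le pg\,\mathrm{Id}$, then $\sum a_{ij}X_{ij}\le pg\operatorname{tr}A\le pg\|A\|$. So (2) gives (H1) and (H2) with $\kappa=pg$. The function $-u$ solves an equation in the same class, with data $A(x,-\zeta)$ and $-f(x,-\zeta,-\xi)$. Hence Theorem 3 applies to both $u$ and $-u$.

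For uniformity, note that $\kappa\ge pv$, so Lemma 6 applies with the constant $\mu=\min_\Omega p$. Therefore $|u|\le\varepsilon$ for $r\le R$ and $t\ge1+L/\min_\Omega p$. This time depends only on $\varepsilon,R,p,g,h$. ∎

## 5. Necessity

We first show how to recognize solutions of equations in the class.

**Lemma 7.** *Let $u=e^{-\eta t}w(x)$, where $\eta\ge0$ and $w\ge0$ is a radial $C^2$ function with $D^2w=0$ on $\{w=0\}$. Suppose that at every point where $u>0$, at least one of the following holds:*

- **(A)** *$r>0$ and $u_r>r\,p\,h(u)$;*
- **(B)** *$D^2u$ has an eigenvalue that is at least $(n+2)\,p\,g(u)$;*
- **(C)** *$-u_t>p\,g(u)$.*

*Then $u$ solves an equation in $\mathcal K(p,g,h)$.*

*Proof.* On $\{u>0\}$, for positive definite $A$ and $b\ge0$, put

$$G(A,b)=\operatorname{tr}(AD^2u)-u_t+b\,\big(|Du|-rp\,h(u)\big)_+-p\,g(u)(1+\|A\|).$$

At each point we can make $G>0$, using $u_t\le0$:

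- In case (A), take $A=\mathrm{Id}$ and $b$ large.
- In case (B), take $A=e\otimes e+\delta\,\mathrm{Id}$ and $b=0$, where $e$ is a corresponding unit eigenvector and $\delta$ is small. Here $\|e\otimes e\|\le n$.
- In case (C), take $A=\delta\,\mathrm{Id}$ and $b=0$.

Each choice works in a neighbourhood of the point, and $G$ is concave in $(A,b)$. A partition of unity therefore gives continuous $A,b$ on $\{u>0\}$ with $G>0$. Put $c=p(1+\|A\|)+G/g(u)$.

If $\eta=0$, choose $A,b,c$ to depend only on $x$. If $\eta>0$, then $t$ is determined by $(x,u)$, so we may regard them as functions of $(x,|\zeta|)$. Wherever they are still undefined, put $A=\mathrm{Id}$, $b=0$ and $c=(n+1)p$. Define $f(x,0,\xi)=0$ and, for $\zeta\ne0$,

$$f(x,\zeta,\xi)=\operatorname{sign}\zeta\,\Big[c\,g(|\zeta|)-b\,\big(|\xi|-rp\,h(|\zeta|)\big)_+\Big].$$

Then (2) holds and $u$ solves (1). ∎

For positive stationary $u$, as in parts (b) and (c), the coefficients $A,b,c$ are continuous functions of $x$ alone.

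We will use two further observations. First, if $n\ge2$ or $h\le g$, then

$$r>0\ \text{ and }\ u_r/r\ge(n+2)\,p\,k(u)\quad\Longrightarrow\quad\text{(A) or (B)}.\tag{8}$$

Indeed, (A) holds if $k(u)=h(u)$. Otherwise $k(u)=g(u)$ and $n\ge2$, so $u_r/r$ is an eigenvalue of $D^2u$ and (B) holds.

Second, if $H\in C^1[0,\infty)$, then $\int_0^{|x|}sH(s)\,ds$ is $C^2$ on $\mathbb R^n$, with Hessian $H(0)\,\mathrm{Id}$ at the origin.

**Proof of Theorem 1(b).** Apply Lemma 5 on $[1,\infty)$ with $a=g$, $m=k^2$ and $y_0=k(1)^2$. Then $0<y\le3\Phi^2$, so $\int_1^\infty y^{-1/2}=\infty$. Hence the solution of

$$W'=\sqrt{y(W)},\qquad W(0)=1,$$

exists on $[0,\infty)$. It satisfies $W''=y'(W)/2$.

Choose $C\ge n+2$ with $CW'\ge(n+2)g(W)$ on $[0,1]$. Choose a nondecreasing $C^1$ function $H\ge Cp$, and put

$$\rho(r)=\int_0^rsH(s)\,ds,\qquad u=W(\rho(r)).$$

Then $u_r/r=W'H$ and $\rho''\ge0$. Also $\rho'^2=r^2H^2\ge2\rho H$, because $\rho\le r^2H/2$. There are three cases.

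- If $\rho\le1$, then $W'H\ge(n+2)p\,g(u)$. This gives (B) at the origin, and (8) applies elsewhere.
- If $\rho>1$ and $y(u)>k(u)^2$, then $u_r/r\ge(n+2)p\,k(u)$, and (8) applies.
- If $\rho>1$ and $y(u)\le k(u)^2$, then $W''=g(u)/2$. Hence $u_{rr}\ge\frac12g(u)\rho'^2\ge g(u)H$, which gives (B).

Lemma 7 completes the proof. ∎

**Proof of Theorem 1(c).** We construct the solution first and then fit the nonlinearities to it.

Apply Lemma 5 on $[1,\infty)$ with $a=p$, $m=\min(rp,\sqrt p)$ and $y_0=m(1)$. Then $0<y\le3P$, so $\int_1^\infty y<\infty$. For $r\ge1$ put

$$\Gamma=\frac{2(p-y')}{y^2}\ge0,\qquad\psi(r)=\exp\int_1^r\Gamma y\ \ge1,\qquad H=\frac{\psi y}{r}.$$

Extend $\Gamma$ and $\psi$ to $[0,1]$ by their values at $1$. Extend $H$ to a positive $C^1$ function on $[0,\infty)$. Let $w(r)=1+\int_0^rsH(s)\,ds$, which is strictly increasing. For $r\ge1$,

$$w'=\psi y,\qquad w''=\psi(\Gamma y^2+y')=\psi\big(p+\tfrac12\Gamma y^2\big).$$

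If $y\le rp$, then (5) shows that either $\Gamma=0$ or $y^2>p$. So at each $r\ge1$,

$$w'>rp\,\psi\qquad\text{or}\qquad w''\ge\tfrac12\,p\,\psi(1+\Gamma).$$

Fix $0<\delta\le1/(2n+4)$ so small that $H\ge(n+2)\,\delta\,p\,\psi(1+\Gamma)$ on $[0,1]$. Then $u=w(|x|)$ satisfies (A) or (B) everywhere, provided that

$$h(w(r))\le\delta\psi(r),\qquad g(w(r))\le\delta\psi(r)(1+\Gamma(r))\qquad(r\ge0).\tag{9}$$

By Lemma 7, it remains to find $g,h$ satisfying (9) and (KO).

If $w\le M<\infty$, take $g=h=\delta(\zeta/M)^2$. Then (9) holds, and $\Phi\ge c\,\zeta^{3/2}$ for some $c>0$.

If $w\to\infty$, define $g,h$ on $[1,\infty)$ by equality in (9), and extend them to $(0,1]$ proportionally to $\zeta$. Then $k=h$, and $h$ is constant on $[1,w(1)]$. For $r>1$,

$$(h^2)'(w(r))=\frac{2\delta^2\psi\psi'}{w'}=2\delta^2\psi\Gamma\le g(w(r)).$$

Hence $h(z)^2+\int_z^\zeta g\ge h(\zeta)^2$ for $1\le z\le\zeta$, that is, $\Phi=h$. Finally,

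$$\int_{w(1)}^\infty\frac{d\zeta}{h(\zeta)}=\int_1^\infty\frac{w'}{\delta\psi}\,dr=\frac1\delta\int_1^\infty y\,dr<\infty.$$

So (KO) holds. ∎

**Proof of Theorem 1(d).** Put $\bar g(z)=\sup\{g(\zeta):0<\zeta\le\min(z,1)\}$ and $\bar g(0)=0$. This function is continuous because $g(0+)=0$. Let $\Lambda=(n+2)\bar g(1)$, and choose $R\ge1$ with $3\Lambda\int_R^\infty P_0\le1$. Set

$$\omega(r)=\Lambda\int_R^r\!\!\int_R^sp(z)\,dz\,ds.$$

Apply Lemma 5 on $[R,\infty)$ with $a=p\,\bar g(\omega)/\bar g(1)\le p$, $m=rp$ and $y_0=0$. Then

$$y(r)\le\int_R^rp,\qquad y(r)\le3zp(z)+\int_z^rp\quad(R\le z\le r).$$

Together these give $y\le3P_0$, since the first inequality handles the points $z<R$ in the definition of $P_0$.

Let $w=0$ for $r\le R$ and $w=\Lambda\int_R^ry$ for $r\ge R$. Since $y(R)=y'(R)=0$, the function $w$ is $C^2$ and its Hessian vanishes for $r\le R$. For $r>R$ we have $0<w\le\min(1,\omega)$, so $g(w)\le\bar g(\omega)\le\bar g(1)$.

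Where $y>rp$, we get $w'/r>\Lambda p\ge(n+2)p\,g(w)$, and (8) applies. Where $y\le rp$, we get $w''=\Lambda a\ge(n+2)p\,g(w)$, which is (B). Lemma 7 completes the proof. ∎

## 6. Comparison with Theorem K

The following test makes (W) easy to verify.

**Proposition 8.** *Let $(r_j,r_j+d_j)\subset[1,\infty)$ be disjoint intervals, with $p\ge p_j>0$ on the $j$-th one. If $\sum p_jd_j^2=\infty$, then (W) holds. In particular, for nonincreasing $p$, each of (W) and $(\mathrm W_0)$ is equivalent to $\int_1^\infty rp\,dr=\infty$.*

*Proof.* Let $r$ lie in the $j$-th interval. If $z\le r_j$, then $\int_z^rp\ge p_j(r-r_j)$. If $r_j<z\le r$, then $zp(z)+\int_z^rp\ge p_jr$ and $\sqrt{p(z)}\ge\sqrt{p_j}$. Hence

$$P(r)\ge\min\{p_j(r-r_j),\sqrt{p_j}\}.$$

The integral of $P$ over the right half of the interval is therefore at least $\frac14\min\{p_jd_j^2,(p_jd_j^2)^{1/2}\}$. These numbers have infinite sum.

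For nonincreasing $p$, use the intervals $(2^j,2^{j+1})$ in one direction and $P\le P_0\le rp$ in the other. ∎

**Proof of Corollary 2.** By Theorem 1, it suffices to know that (W) and $(\mathrm W_0)$ are equivalent in items 1 and 2. In item 1 this is Proposition 8. In item 2, $rp\le C\sqrt p$ for some $C\ge1$, so $P\le P_0\le CP$. Item 3 follows from parts (a) and (d). ∎

**Proposition 9.** *Under the hypotheses of Theorem K, the equation belongs to a class $\mathcal K(\tilde p,\tilde g,\tilde h)$ with positive continuous data satisfying (W) and (KO). Thus Theorem 1(a) contains Theorem K.*

*Proof.* Condition (2) is preserved when $p,g,h$ are decreased. The function $\tilde p(r)=\int_{r+1}^{r+2}q$ is positive, continuous and nonincreasing. It satisfies $\tilde p(|x|)\le p(x)$ and $\int_1^\infty r\tilde p\,dr=\infty$. So (W) holds.

Let $\vartheta=\theta^{1/4}$, and let $\tilde g(\zeta)$ be the mean of $g_\vartheta$ over $(\zeta/\vartheta,\vartheta\zeta)$. Then $\tilde g$ is continuous and $g_{\vartheta^2}\le\tilde g\le g$. Consequently $\tilde g_{\vartheta^2}\ge g_\theta$. Define $\tilde h$ in the same way. Dropping the tildes, the last two conditions in (3) hold with $\vartheta^2$ in place of $\theta$, and hence also with $\vartheta$.

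For $\zeta\ge1$ and $s\in(\zeta,\vartheta\zeta)$ we have $g_{\vartheta^2}(s)\le g_\vartheta(\zeta)$. Therefore

$$\sqrt{\zeta/g_\vartheta(\zeta)}\le C\int_1^\infty(s\,g_{\vartheta^2}(s))^{-1/2}\,ds<\infty.$$

It follows that $1/g_\vartheta\le C(\zeta g_\vartheta)^{-1/2}$, so $1/g_\vartheta$ is integrable on $[1,\infty)$.

In the definition of $\Phi(\zeta)$, distinguish $z>\zeta/\vartheta$ from $z\le\zeta/\vartheta$. This gives

$$\Phi\ge\min\Big\{g_\vartheta,\ h_\vartheta,\ \sqrt{(1-1/\vartheta)\,\zeta g_\vartheta}\Big\}.$$

All three reciprocals are integrable, so (KO) holds. ∎

The next examples show that each improvement is strict. In all of them $\sigma>1$.

**Example 1: oscillating nonlinearities.** Let $g=h=\zeta+\zeta^\sigma|\sin\zeta|^{1/2}$. For large $\zeta$ we have $g_\theta(\zeta)\le\theta\zeta$, so both conditions on $g,h$ in (3) fail for every $\sigma$ and $\theta$.

Put $d=\operatorname{dist}(\zeta,\pi\mathbb Z)$. On $[\zeta-d/2,\zeta]$ we have $g\ge c\,\zeta^\sigma d^{1/2}$, which bounds $\Phi$ from below. Taking $z$ to be the last multiple of $\pi$ before $\zeta$ bounds it from above. For large $\zeta$,

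$$c\,\zeta^\sigma d^{3/2}\le\Phi(\zeta)^2\le C(\zeta^2+\zeta^\sigma).$$

So (KO) holds exactly when $\sigma>2$. In that range all solutions of

$$u_t=\Delta u+|Du|-u-|u|^{\sigma-1}u\,|\sin u|^{1/2}$$

stabilize, since (2) holds with $p=(1+r)^{-2}/(n+2)$.

By contrast, the two separate conditions $\int^\infty(\int_0^\zeta g)^{-1/2}d\zeta<\infty$ and $\int^\infty d\zeta/h<\infty$ hold for all $\sigma>1$. By Theorem 1(b), they are not sufficient for the class. The coupling of $g$ and $h$ in (KO) is therefore essential.

**Example 2: absorption on thin shells.** Consider $u_t=\Delta u-c(r)|u|^{\sigma-1}u$, where $c>0$ is continuous and $c\ge1$ on the intervals $(2^j,2^j+j^{-1/2})$, $j\ge1$. Take $p=c/(n+1)$ and $g=h=\zeta^\sigma$. By Proposition 8, all solutions stabilize, however small $c$ is elsewhere. Here $q$ may decay arbitrarily fast, so Theorem K need not apply.

**Example 3: arbitrary density.** The same conclusion holds for

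$$\varrho(x,u)\,u_t=\Delta u-c(r)|u|^{\sigma-1}u$$

with any positive continuous $\varrho$. Apply Theorem 3 to $\pm u$ with $\kappa=p\,\zeta^\sigma/\varrho(x,\pm\zeta)$. Theorem K already fails to cover $c=1$ and $\varrho=1+|x|^3$.

## 7. The optimal rate: proof of Theorem 4

Note that $E(t)>0$ and $E(t)\to0$ as $t\to\infty$.

**Upper bound.** Let $\alpha=\min(\sigma,\tau)$ and $N=2/(\alpha-1)$, and let $\Theta(s)=(1-s)^{-N}$ on $[0,1)$. Since $N\alpha=N+2$,

$$\Theta'+2\Theta''\le C_0\Theta^\alpha,\qquad C_0=N(2N+3).$$

For $R$ with $Q(R)\ge C_0$, put

$$\varepsilon=\big(C_0/Q(R)\big)^{1/(\beta-1)}\le1,\qquad V(x)=\varepsilon\,\Theta\big(Q(r)/Q(R)\big)\quad(r<R).$$

Because $p$ is nonincreasing, $D^2Q\le p\,\mathrm{Id}$ and $|DQ|^2=r^2p^2\le2Q(r)\,p$. Hence $DV=\lambda x$ with $\lambda\ge0$, and both $\lambda$ and the eigenvalues of $D^2V$ are at most

$$\frac{\varepsilon p\,(\Theta'+2\Theta'')}{Q(R)}\le p\,\varepsilon^\beta\Theta^\alpha\le p\min(V^\sigma,V^\tau).\tag{10}$$

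For $0<t_1<t_2$ and $\delta>0$, put

$$z(t)=\big((\sigma-1)p(R)(t-t_1)\big)^{-1/(\sigma-1)},\qquad\varphi=V+z+\frac{\delta}{t_2-t}.$$

The function $\varphi$ tends to infinity at the whole boundary of $\{r<R\}\times(t_1,t_2)$. If $u-\varphi$ were positive somewhere in this cylinder, it would have a positive interior maximum. There $u>V$ and $u>z$, so (10) and (T) with $\kappa=pg$ would give

$$\varphi_t\le-p(r)u^\sigma<-p(R)z^\sigma=z'<\varphi_t.$$

This is impossible. Letting $\delta,t_1\to0$, and arguing in the same way for $-u$, we get

$$|u(x,t)|\le V(x)+\big((\sigma-1)p(R)\,t\big)^{-1/(\sigma-1)}\qquad(r<R,\ t>0).$$

Now choose $R$ so that the expression defining $E(t)$ is at most $2E(t)$. Then $Q(R)\ge(2E(t))^{1-\beta}\to\infty$. So for large $t$ we have $Q(R)\ge C_0$ and $V\le2^N\varepsilon$ on $K$. This gives $U_K(t)\le CE(t)$.

**Lower bound.** Let $C_1=((n+2)4^\beta)^{1/(\beta-1)}>4$. Take $T$ so large that $\varepsilon:=E(T)/(2C_1)\le1/4$. Define $R$ by $Q(R)^{-1/(\beta-1)}=C_1\varepsilon$. The definition of $E(T)$ gives

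$$(Tp(R))^{-1/(\sigma-1)}\ge E(T)-C_1\varepsilon=C_1\varepsilon>4\varepsilon.\tag{11}$$

Choose a nondecreasing $C^2$ function $\chi\le2$ with $\chi(s)=s$ on $[0,1]$. Let $\lambda_0=(n+2)p(0)/2$, and put

$$u=\varepsilon\,e^{-t/T}\Big(2-e^{-\lambda_0r^2}+\chi\big(Q(r)/Q(R)\big)\Big).$$

Then $0<u\le4\varepsilon e^{-t/T}\le1$, so $k(u)=u^\beta$. We check the hypotheses of Lemma 7.

- At the origin, $D^2u\ge2\lambda_0u\,\mathrm{Id}\ge(n+2)p(0)u^\sigma\,\mathrm{Id}$. This is (B).
- For $0<r\le R$, we can apply (8), because
$$\frac{u_r}{r}\ge\frac{\varepsilon e^{-t/T}p}{Q(R)}=(n+2)\,p\,(4\varepsilon)^\beta e^{-t/T}\ge(n+2)\,p\,u^\beta.$$
- For $r>R$, (11) gives $p(r)u^{\sigma-1}<1/T$. Hence $-u_t=u/T>p\,u^\sigma$. This is (C).

So $u$ solves an equation in the class, and

$$U_K(T)\ge u(0,T)=\frac{\varepsilon}{e}=\frac{E(T)}{2eC_1}.$$

This completes the proof. ∎
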